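\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\bH}{\mathbf{H}^1}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Uniform non-vanishing of critical $L$-values in all weights and slopes}
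\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and a tame level $N$. We consider the critical values $L(f,\chi,j)$, where $f$ is any newform of level $Np^m$, of any weight, nebentype and local type at $p$, and $\chi$ has $p$-power conductor. We prove that these values are non-zero once the conductor of $\chi$ exceeds a constant times the ramification index of the $p$-adic coefficient field of $f$. The constant depends only on $N$ and $p$. For odd $p$, this gives a form of Rohrlich's theorem over the boundary of the eigencurve which is uniform in both weight and slope, and it shows that $J_1(Np^m)$ attains its rank over $\Q(\mu_{p^\infty})$ already over $\Q(\mu_{p^{m+c}})$, with $c$ independent of $m$. In a Coleman family, all but finitely many vanishing critical values come from finitely many twists that vanish on the entire family.
\end{abstract}
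\maketitle

\section{Introduction}

Let $f=\sum a_rq^r$ be a newform of weight $k\ge2$ and write $L(f,\chi,s)=\sum a_r\chi(r)r^{-s}$. Rohrlich \cite{Ro1,Ro2} proved that only finitely many of the critical values $L(f,\chi,j)$, $1\le j\le k-1$, vanish as $\chi$ ranges over the characters of $p$-power conductor. This is the analytic input in Kato's proof \cite{Kato} that modular abelian varieties have finite rank over $\Q(\mu_{p^\infty})$.

Greenberg \cite{Gr} suggested that such finiteness should persist when $f$ varies as well, once the zeros forced by root numbers are set aside. Pollack and Serban \cite{PS} studied this question for Hida families. They showed that infinitely many zeros force the two-variable $p$-adic $L$-function to vanish on a translate of a formal subtorus, and they ruled this out numerically in many examples. Their argument needs a bounded $p$-adic $L$-function, so it is confined to slope zero. Archimedean methods (see \cite{Ro1,Ch}) do not see the slope, but they require the conductor of $\chi$ to grow with the weight.

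In this paper we prove an unconditional result for all newforms of a given tame level at once. Fix $N$ prime to $p$, and let $\calN$ be the set of newforms of weight at least $2$ and level $Np^m$, $m\ge0$, with any nebentype. Fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. For $f\in\calN$, let $e(f)$ be the ramification index over $\Q_p$ of the field $\Q_p(f)$ generated by its coefficients.

\begin{theorem}\label{thm:main}
There is a constant $C=C(N,p)$ such that
$$L(f,\chi,j)\ne0\qquad(1\le j\le k-1)$$
for every $f\in\calN$, of any weight $k$, and every character $\chi$ of conductor $p^n\ge C\,e(f)$.
\end{theorem}

There is no hypothesis on $p$ or on the residual representation, and $f$ may be supercuspidal at $p$. The linear dependence on $e(f)$ is optimal. Indeed, if $L(g,k/2)=0$ and $f$ is the newform attached to $g\otimes\chi^{-1}$, then $L(f,\chi,k/2)=0$ and $e(f)\le e(g)p^n$.

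The halo theorem of Liu--Wan--Xiao \cite{LWX}, in the form proved by Diao and Yao \cite{DY}, controls $e(f)$ and leads to the following.

\begin{theorem}\label{thm:tower}
Let $p$ be odd. There are constants $C$, $a_0$ and $c$, depending only on $N$ and $p$, with the following properties. Let $f\in\calN$ have weight $k$ and level $Np^m$, let $p^a$ be the conductor of the $p$-part of its nebentype, and let $\chi$ have conductor $p^n$.
\begin{enumerate}
\item If $a>m/2$ and $a\ge a_0$, then no critical value $L(f,\chi,j)$ vanishes for $p^n\ge Cp^m$, whatever the weight and slope of $f$.
\item In all cases, no critical value $L(f,\chi,j)$ vanishes for $p^n\ge Ckp^m$.
\item For every $m\geq 0$ we have
$J_1(Np^m)(\Q(\mu_{p^\infty}))\otimes\Q=J_1(Np^m)(\Q(\mu_{p^{m+c}}))\otimes\Q$.
\end{enumerate}
\end{theorem}

In part (1) the self-dual twists of $f$, whose central values may be forced to vanish, occur at conductor $p^a$. So for $a=m$ the result reaches to within a bounded number of layers of these twists.

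We also obtain a counterpart in positive slope of the rigidity theorem of \cite{PS}. Consider a cuspidal Coleman family of slope $h$ and level $\Gamma_1(N)\cap\Gamma_0(p)$, new at $N$, over a closed disc around a weight $k_0$. We take the disc small enough to carry a two-variable $p$-adic $L$-function, and $r\geq1$ large enough that it contains all $k\equiv k_0\bmod 2(p-1)p^r$. For those $k$ in this class with $k>h+1$ and $k\ne2h+2$, let $f_k$ be the newform of level $N$ underlying the member of weight $k$.

\begin{theorem}\label{thm:coleman}
Let $\Sigma$ be the finite set of characters $\chi$ of $p$-power conductor such that $k_0$ is even and $L(f_k,\chi,k/2)=0$ for every $k$. Then only finitely many critical values $L(f_k,\chi,j)$ vanish as $k$ and $j$ vary and $\chi\notin\Sigma$ ranges over the characters of $p$-power conductor. In particular, if a single $f_k$ has no vanishing critical twist, then the whole family has only finitely many.
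\end{theorem}

These results do not prove Greenberg's conjecture. They say nothing when the conductor of $\chi$ is at most a constant times that of the nebentype, and this is where the toroidal factors of \cite{PS} would lie. For ordinary forms Theorem \ref{thm:main} essentially follows from Weierstrass preparation, so its content lies in the remaining forms. Our constants are not effective.

We now describe the proof. The vanishing of $L(f,\chi,j)$ says that a linear form, the dual exponential map, kills Kato's class. For non-ordinary $f$ this linear form has no known bounded interpolation. However, if $\chi$ is highly ramified relative to $\Q_p(f)$, then the values at the conjugates of $\chi$ vanish too. A Gauss sum computation turns this into the statement that one linear form kills \emph{two} vectors of a rank two module. The determinant of these vectors no longer involves the linear form or the weight. It is a bounded function on the Galois deformation space times an annulus in weight space, and it takes the place of the $p$-adic $L$-function.

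The idea of forming a determinant from translates of one class is related to the work of Perrin-Riou \cite{PR} and Berger \cite{Be2} on universal norms for a single representation. Our local tools are due to Cherbonnier and Colmez \cite{CC1,CC2,Co}. We also need some control of Kato's classes in families. Nakamura \cite{Na} and Colmez--Wang \cite{CW} interpolate them using completed homology, and Kim--Lee--Ponsinet \cite{KLP} compare their Iwasawa invariants assuming $\mu=0$. We use completed homology as well, but need only an upper bound (Proposition \ref{prop:global}), which we prove without hypotheses.

\section{Background on Kato's zeta elements}\label{sec:kato}

From now on put $q=p$ for $p$ odd and $q=4$ for $p=2$. Fix compatible primitive $p^n$-th roots of unity $\zeta_n$ and put $L_n=\Q_p(\zeta_n)$. Write $g\mapsto\sigma_g$ for the isomorphism of $\Z_p^\times$ with $\Gamma=\Gal(L_\infty/\Q_p)=\Delta\times\Gamma_1$, where $\Gamma_1$ corresponds to $1+q\Z_p$. We call a finite order character of $\Gamma$ \emph{wild} if it is trivial on $\Delta$. For a finite extension $E/\Q_p$, the ring $\Lambda_E=\calO_E[[\Gamma]][1/p]$ is a product of \emph{branches} $\calO_E[[S]][1/p]$, one for each character of $\Delta$.

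Let $V$ be a de Rham $E$-representation of $G_{\Q_p}$ and let $z=(z_n)\in H^1_{\mathrm{Iw}}(\Q_p,V)$. Then $\exp^*(z_n)$ lies in $L_n\otimes_{\Q_p}\Fil^0\DdR(V)$. For $\chi$ of conductor $p^n>1$ we set
$$\ev_\chi(z)=\sum_{g\in(\Z/p^n)^\times}\chi(g)\,\sigma_g(\exp^*z_n)\ \in\ \overline\Q_p\otimes_E\Fil^0\DdR(V).$$
This vanishes exactly when the $\chi^{-1}$-component of $\exp^*z_n$ in the $E[\Gamma]$-module $L_n\otimes\Fil^0\DdR(V)$ does. Hence
\begin{equation}\label{eq:conj}
\ev_\chi(z)=0\ \Longrightarrow\ \ev_{\chi'}(z)=0\quad\text{for every conjugate $\chi'$ of $\chi$ over $E$.}
\end{equation}

Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and let $\bH$ denote the cyclotomic Iwasawa cohomology of $G$, with $p$ inverted. For $f\in\calN$ and $E\supset\Q_p(f)$, let $V_f$ be the $E$-representation that Kato attaches to the complex conjugate of $f$. It is absolutely irreducible by a theorem of Ribet. For $1\le j\le k-1$, the filtration of $\DdR(V_f(k-j))$ jumps at $j-k$ and $j-1$, so $\Fil^0$ is a line. We identify the modules $\bH(V_f(s))$, $s\in\Z$, by twisting.

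\begin{theorem}[Kato, Rohrlich; see {\cite[Theorems 12.4, 12.5 and 13.5]{Kato}}]\label{thm:kato}
The $\Lambda_E$-module $\bH(V_f)$ is free of rank one, and the submodule $Z(f)$ generated by the zeta elements has finite codimension. For $1\le j\le k-1$ and $\chi\ne1$, the map $\ev_\chi$ on $\bH(V_f(k-j))$ kills $Z(f)$ if and only if $L(f,\chi,j)=0$. For given $f$ this happens for only finitely many $\chi$.
\end{theorem}

We recall where the zeta elements come from. Put $K=\GL_2(\Z_p)$ and
$$M=\varprojlim_m H^1_{\text{\'et}}(Y(Np^m)_{\overline\Q},\Z_p(2)).$$
This module has commuting actions of $G$ and $\GL_2(\Z/N)\times K$. It is a limit of relative homology groups generated by Manin symbols, so it is finitely generated over the Noetherian ring $\Z_p[[K]]$.

For integers $c,d>1$ prime to $6Np$, the Beilinson elements ${}_{c,d}z_{Np^m,Np^m}$ are norm compatible. Pushing them forward along the maps $Y(Np^m)\to Y(Np^m)\otimes\Q(\zeta_m)$ given by the Weil pairing, and taking Chern classes, gives
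$${}_{c,d}\bz\in H^1(G,M\,\widehat\otimes\,\Z_p[[\Gamma]]).$$
The relation between Siegel units with different auxiliary integers \cite[1.3, 2.2]{Kato} gives
\begin{equation}\label{eq:cd}
\Xi_{c',d'}\,{}_{c,d}\bz=\Xi_{c,d}\,{}_{c',d'}\bz,\qquad
\Xi_{c,d}=\bigl(c^2-\sigma_c\,\mathrm{diag}(c,1)^*\bigr)\bigl(d^2-\sigma_d\,\mathrm{diag}(1,d)^*\bigr).
\end{equation}

Let $f$ have weight $k$ and level $Np^m$. For $1\le i\le k-1$ and $\xi\in\mathrm{SL}_2(\Z)$ there is a continuous $G$-equivariant map $\phi_{i,\xi}:M\to V_f(k)$ \cite[8.4, 8.9, 8.11]{Kato}. One multiplies by the monomial $e_1^{i-1}e_2^{k-i-1}$ in the universal basis of the Tate module, takes the trace to $Y(Np^{m+2})$, applies $\xi^*$, takes the trace to $Y_1(Np^m)$ and projects to $V_f(k)$. Let $\Phi_i$ be the $E$-span of the $\phi_{i,\xi}$. By construction each $\Phi_i$ is finite-dimensional and stable under composition with diagonal matrices, and $\Phi=\sum_i\Phi_i$ is stable under $K$.

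If $c'\equiv d'\equiv1\bmod Np^{m+2}$, then every $\phi\in\Phi_i$ satisfies
\begin{equation}\label{eq:mu}
\phi\circ\Xi_{c',d'}=\mu_i\phi,\qquad \phi({}_{c',d'}\bz)\in\mu_iZ(f),\qquad
\mu_i=(c'^2-c'^{\,1-i}\sigma_{c'})(d'^2-d'^{\,1+i-k}\sigma_{d'}).
\end{equation}
These are \cite[Lemmas 8.8 and 13.10]{Kato}, twisted by $k$. The latter lemma expresses $\phi_{i,\xi}({}_{c',d'}\bz)$ as the product of $\mu_i$, some Euler factors, and the zeta element of a modular symbol. These symbols span $V_f$ \cite[13.6]{Kato}. So on each branch some $\phi({}_{c',d'}\bz)$ is non-zero.

\section{Background on $(\varphi,\Gamma)$-modules in families}\label{sec:phigamma}

The results of this section adapt \cite{CC1,CC2} to families; see \cite{Bv} for a general theory. We give proofs because we need to track the dependence on the ramification index.

Let $(R,\im)$ be a complete Noetherian local $\Z_p$-algebra with finite residue field $\mathbb F$, and let $T$ be a free $R$-module of rank $d$ with a continuous action of $G_{\Q_p}$. Put $A=\varprojlim(R/\im^j)((X))$. The $(\varphi,\Gamma)$-module $D$ of $T$ is free of rank $d$ over $A$, its formation commutes with base change, and $H^1_{\mathrm{Iw}}(\Q_p,T)=D^{\psi=1}$ \cite{Dee,CC2}. A \emph{point} is a local homomorphism $x:R\to\calO_E$ with $E/\Q_p$ finite. We write $e_x$ for the ramification index of $E$, put $V_x=T\otimes_xE$, and use a subscript $x$ for specialization.

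For real $c\ge1$ set
$$w_c\Bigl(\sum a_iX^i\Bigr)=\inf_i\,(i+c\ord_\im a_i).$$
Let $A_c\subset A$ be the ring of series with $i+c\ord_\im a_i\to\infty$ as $|i|\to\infty$, and let $A^\dagger=\bigcup_cA_c$. The ring $A_c$ is complete for $w_c$, and any series with $w_c>-\infty$ lies in $A_{c+1}$. An element of $A^\dagger$ with non-zero reduction is a unit. The same definitions apply to $R=\calO_E$, and specialization does not decrease $w_c$.

The group $\Gamma$ preserves $w_c$. Since $\varphi(X)=X^p(1+u)$ with $u\in pX^{1-p}\Z_p[X]$, we have
\begin{equation}\label{eq:w}
w_{pc}(\varphi a)\ge p\,w_c(a),\qquad w_c(\psi a)\ge w_{pc}(a)/p-1.
\end{equation}

\begin{lemma}\label{lem:oc}
There is a basis of $D$ such that, for all large $c$, the matrices of $\varphi$ and of all $\sigma_g$ lie in $\GL_d(A_c)$. The $A_c$-span $D_c$ of this basis contains $D^{\psi=1}$, and it is preserved by every $A$-linear endomorphism of $D$ commuting with $\varphi$ up to sign.
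\end{lemma}

\begin{proof}
Let $\gamma$ generate $\Gamma_1$, and write $P$ and $Q$ for the matrices of $\varphi$ and $\gamma$, so that $P\varphi(Q)=Q\gamma(P)$. Fix lifts $P_0,Q_0$ of their reductions with entries in $X^{-b_0}R[[X]]$. Choose integers $b\gg0$ and $a\ge2b+2b_0+1$. We construct bases successively, each congruent to the previous one modulo $\im^j$, in which
$$P\equiv\sum_{i\le j}P_i,\quad Q\equiv\sum_{i\le j}Q_i\pmod{\im^{j+1}}.$$
Here, for $i\ge1$, the matrices $P_i$ and $Q_i$ have coefficients in $\im^i$ and poles of order at most $p(ai-b)$ and $ai-b$ respectively.

Suppose this is done up to $j-1$. The matrix $\Omega=\sum_{s,t<j}(P_s\varphi(Q_t)-Q_t\gamma(P_s))$ vanishes modulo $\im^j$. Modulo $\im^{j+1}$ only the terms with $s+t\le j$ survive, and in these the powers of $1+u$ add at most $(p-1)(j-s-t)$ to the order of the pole. In each term either $s,t\ge1$ or $s+t<j$. In both cases the pole has order at most $p(aj-2b)$.

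Write $P\equiv(1+U)\sum_{i<j}P_i$ and $Q\equiv(1+W)\sum_{i<j}Q_i$, with $U,W\in\End(D/\im D)\otimes\im^j/\im^{j+1}$. The commutation relation reads
\begin{equation}\label{eq:obs}
(\gamma-1)U-(\varphi-1)W=\Omega\cdot(P_0\varphi(Q_0))^{-1}.
\end{equation}
Below, $O(1)$ depends only on $D/\im D$ and its basis. Changing the basis by $1+Z$ adds $(1-\psi)Z$ to $\psi U$. As $\psi$ divides the order of a pole by $p$, up to $O(1)$, we can arrange that $\psi U$ has a pole of order $O(1)$. Applying $\psi$ to \eqref{eq:obs} then shows that $(1-\psi)W$, and so $W$, has a pole of order at most $aj-2b+O(1)$. Hence $(\gamma-1)(U-\varphi\psi U)$ has a pole of order at most $p(aj-2b)+O(1)$. On the kernel of $\psi$, the operator $\gamma-1$ has an inverse which raises the order of poles by $O(1)$ \cite[\S II.6]{CC1}. So the same bound holds for $U$. If $b$ exceeds the constants $O(1)$, the induction continues. In the limit, $P\in\GL_d(A^\dagger)$.

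If $\psi v=\pm v$, then the coordinates of $v$ satisfy $v=\pm\psi(P^{-1}v)$. Modulo $\im^j$ we have $w_c(v)>-\infty$, and \eqref{eq:w} gives $w_c(v)\ge(w_{pc}(P^{-1})+w_c(v))/p-1$. This bounds $w_c(v)$ from below independently of $j$. Applying this to $D$, to $\Hom(\sigma_g^*D,D)$ and to $\End(D)$ gives the remaining assertions.
\end{proof}

Fix such a basis. We call an integer $m\ge3$ \emph{admissible} if the matrix of $\sigma_{1+p^m}$ reduces to an element of $1+X^2M_d(\mathbb F[[X]])$. All large $m$ are admissible. Given such an $m$, we take $c$ so large that
\begin{equation}\label{eq:small}
w_c((\sigma_{1+p^m}-1)v)\ge w_c(v)+2\qquad(v\in D_c).
\end{equation}
This is possible because the inequality holds on $A_c$ for $c\ge2$, and on the basis vectors for large $c$. It persists under specialization and when $c$ is increased.

\begin{lemma}\label{lem:mellin}
Let $Y$ be the operator $(1+X)\sigma_{1+p^m}-1$ on $D_c$, and let $B_c$ be the ring $A_c$ written in the variable $Y$. Then $B_c$ acts on $D_c$, and our basis is a basis of $D_c$ over $B_c$. This structure is compatible with specialization.
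\end{lemma}

\begin{proof}
By \eqref{eq:small}, $Y=X(1+\varepsilon)$ for an operator $\varepsilon$ raising $w_c$ by at least $1$. So $Y$ is invertible, and $Y^i-X^i$ raises $w_c$ by at least $i+1$ for every $i\in\Z$. Write $v_1,\dots,v_d$ for the basis. The map $\sum F_s(X)v_s\mapsto\sum F_s(Y)v_s$ is then well defined and differs from the identity by an operator raising $w_c$ by at least $1$. It is therefore bijective.
\end{proof}

Let $x$ be a point such that $V_x$ is de Rham, and put $\calL_n=\Fil^0(L_n((t))\otimes\DdR(V_x))$. When $(p-1)p^{n-1}\ge ce_x$, the substitution $\iota_n:X\mapsto\zeta_ne^{t/p^n}-1$ maps $A_{c,x}$ to $(E\otimes L_n)[[t]]$. Modulo any power of $t$ it is continuous, and it is surjective after inverting $p$.

\begin{lemma}\label{lem:iota}
There is a constant $C_1$, independent of $x$, such that for $p^n\ge C_1e_x$ there are $\Gamma$-equivariant semilinear maps $\iota_n:D_{c,x}\to\calL_n$ which take our basis to a basis of $\calL_n$ and satisfy $\iota_{n+1}\varphi=\iota_n$. If $b_n(v)\in L_n\otimes\Fil^0\DdR(V_x)$ denotes the coefficient of $t^0$ in $\iota_n(v)$, then $b_n(z)=p^n\exp^*(z_n)$ for $z\in D_x^{\psi=1}$.
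\end{lemma}

Here $\iota_{n+l}$ is extended to $D_{p^lc,x}$ by semilinearity.

\begin{proof}
For $n$ large in terms of $x$ this is \cite[\S5]{Be1} and \cite[Th\'eor\`eme IV.2.1]{CC2}. Let $n_1\geq1$ be minimal with $s:=(p-1)p^{n_1-1}\ge ce_x$. For $n\ge n_1$ define $\iota_n=\iota_{n'}\varphi^{n'-n}$ with $n'$ large. Since $P\in\GL_d(A_c)$, the image of our basis under $\iota_n$ is a basis of $\calL_{n'}$, and it differs from the image under $\iota_{n_1}$ by an element of $\GL_d((E\otimes L_n)[[t]])$. Let $\calL'$ be the $(E\otimes L_{n_1})[[t]]$-span of the image of $\iota_{n_1}$. For the first assertion it is enough to show that $\calL'\subset\calL_{n_2}$, where $n_2=n_1+m+1$.

Put $c'=s/e_x$ and $\sigma=\sigma_{1+p^m}$. On $D_{c',x}$, the operator $\sigma-1$ raises $w_{c'}$ by at least $2$, and $p$ raises it by $s$. So $\sigma^{p^{n_1}}-1$ raises it by at least $s$, and for $\gamma'=\sigma^{p^{n_1+1}}$ the operator $\gamma'-1$ raises it by at least $2s$. It follows that all eigenvalues of $\gamma'$ on $\calL'/t^l\calL'$ are congruent to $1$ modulo $p^2$, for every $l$. Now $\gamma'$ generates $\Gal(L_\infty/L_{n_2})$. Its eigenvalues on $\calL_{n'}/(\calL_{n_2}+t^l\calL_{n'})$ are therefore non-trivial $p$-power roots of unity times elements of $1+p^2\Z_p$. None of these is congruent to $1$ modulo $p^2$, so $\calL'\subset\calL_{n_2}$.

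Finally, for $n\geq n_2$ the decomposition $v=\sum_{i=0}^{p-1}(1+X)^i\varphi\psi((1+X)^{-i}v)$ gives $\mathrm{Tr}_{L_{n+1}/L_n}b_{n+1}(v)=p\,b_n(\psi v)$. So the formula for $b_n(z)$ descends from large $n$.
\end{proof}

\section{Rigidity results}\label{sec:rigidity}

Theorem \ref{thm:main} rests on two uniformity statements. The first is global.

\begin{prop}\label{prop:global}
The dimension of $\bH(V_f)/Z(f)$ over $E$ is bounded as $f$ ranges over $\calN$.
\end{prop}

The second is local. We keep the notation of section \ref{sec:phigamma}, and call a point $x$ \emph{critical} if $V_x$ is de Rham and $\Fil^0\DdR(V_x)$ is a line.

\begin{prop}\label{prop:local}
Let $z\in H^1_{\mathrm{Iw}}(\Q_p,T)$ be fixed by $\Delta$. Suppose that $x_0$ is a critical point with $\ev_\chi(z_{x_0})\ne0$ for all but finitely many wild $\chi$, and that one of the following holds:
\begin{enumerate}
\item[(I)] $d=1$;
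\item[(II)] $d=2$, $V_{x_0}$ is absolutely irreducible, and there are a non-trivial quadratic character $\eta$ and an equivariant $R$-linear map $\theta:T\to T\otimes\eta$ with $\theta_{x_0}\ne0$;
\item[(III)] $d=2$ and $V_{x_0}$ is absolutely irreducible on $G_{\Q_p^{\mathrm{ab}}}$.
\end{enumerate}
Then there are an ideal $J\subset R$ with $x_0(J)\ne0$ and a constant $C$ such that $\ev_\chi(z_x)\ne0$ for every critical point $x$ with $x(J)\ne0$ and every wild $\chi$ of conductor at least $Ce_x$.
\end{prop}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $L(f_\nu,\chi_\nu,j_\nu)=0$ for a sequence with $\mathrm{cond}(\chi_\nu)/e(f_\nu)\to\infty$. We pass to subsequences freely. Twisting $f_\nu$ by a character of $\Delta$ does not change $\Q_p(f_\nu)$, so we may assume that $\chi_\nu$ is wild. Put $V_\nu=V_{f_\nu}(k_\nu-j_\nu)$.

\emph{Step 1: constructing a family.} There are only finitely many modular residual representations of tame level dividing $N$. So we may assume that all $V_\nu$ have the same semisimplified reduction $\bar\rho$. Choose coefficient fields $E_\nu$, of ramification index at most $4e(f_\nu)$, such that $V_\nu$ has a lattice with reduction $\bar\rho$ and $V_\nu|_{G_{\Q_p}}$ is reducible or absolutely irreducible. (A triangular reduction becomes diagonal after conjugating by $\mathrm{diag}(\sqrt\varpi,1)$, where $\varpi$ is a uniformizer.)

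We may further assume that all the restrictions $V_\nu|_{G_{\Q_p}}$ fall under the same one of three cases.
\begin{enumerate}
\item[(I)] They are reducible. Then $V_\nu$ surjects onto the constituent $\delta_\nu$ whose filtration jumps at $j_\nu-1$, since a de Rham extension in the other order splits. We may assume that the $\delta_\nu$ have a common reduction $\bar\delta$.
\item[(II)] They are absolutely irreducible, and $V_\nu\cong V_\nu\otimes\eta$ for a fixed non-trivial quadratic character $\eta$ of $G_{\Q_p}$.
\item[(III)] They are absolutely irreducible on $G_{\Q_p^{\mathrm{ab}}}$.
\end{enumerate}
These cases are exhaustive. If neither (I) nor (III) holds, then by Clifford theory there are non-zero traceless endomorphisms commuting with $G_{\Q_p^{\mathrm{ab}}}$, and an eigenvector for $\Gal(\Q_p^{\mathrm{ab}}/\Q_p)$ among them gives (II).

Let $R_0$ be the framed deformation ring of $\bar\rho$ as a representation of $G$. In case (I), replace it by its completed tensor product with the deformation ring of $\bar\delta$. Our data define points $x_\nu$ of $R_0$. Choose an ideal of $R_0$ which is maximal among those killed by infinitely many $x_\nu$. It is prime. Let $R$ be the quotient, and keep only the $x_\nu$ which factor through $R$. Then
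\begin{equation}\label{eq:generic}
\text{a non-zero element of $R$ or of $R[[S]]$ is killed by only finitely many $x_\nu$.}
\end{equation}
Applying \eqref{eq:generic} to minors shows the following. If a system of homogeneous linear equations in finitely many unknowns over $R$ or $R[[S]]$ has $r$ independent solutions at every $x_\nu$, then it has $r$ independent solutions.

Let $T$ be the universal representation over $R$. In case (I) we obtain a non-zero $G_{\Q_p}$-map $\pi:T\to R(\delta)$, where $\delta$ is the universal character. In case (II) we obtain a non-zero $G_{\Q_p}$-map $\theta:T\to T\otimes\eta$. These maps are non-zero at $x_\nu$ for large $\nu$. In particular, in case (I), $\pi$ then induces an isomorphism on $\Fil^0\DdR$.

\emph{Step 2: constructing a class.} Cocycles of $G$ with values in $T\widehat\otimes\Z_p[[\Gamma_1]]$, or in its specializations, factor through one topologically finitely generated quotient of $G$. They are therefore the solutions of a system of linear equations over $R[[S]]$ in their values on generators. At $x_\nu$ the solutions have rank $3$ by Theorem \ref{thm:kato}, while coboundaries have rank $2$. So there is a non-torsion class $z\in H^1(G,T\widehat\otimes\Z_p[[\Gamma_1]])$. We regard it as a $\Delta$-invariant Iwasawa class.

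By Lemma \ref{lem:cocycle} below and \eqref{eq:generic}, its specialization $z_\nu\in\bH(V_\nu)$ is non-zero for large $\nu$. On the trivial branch, $z_\nu$ then generates a submodule of finite codimension. So Theorem \ref{thm:kato} shows that $\ev_\chi(z_\nu)\ne0$ for all but finitely many wild $\chi$.

\emph{Step 3: the contradiction.} Apply Proposition \ref{prop:local} to the restriction of $z$ to $G_{\Q_p}$, or to its image under $\pi$ in case (I), taking for $x_0$ one $x_\nu$ with $\nu$ large. By \eqref{eq:generic} we get $\ev_{\chi_\nu}(z_\nu)\ne0$ for all large $\nu$. But $\ev_{\chi_\nu}$ kills $Z(f_\nu)$. Hence $\bH(V_\nu)/Z(f_\nu)$ has a non-zero quotient which is a vector space over $E_\nu(\chi_\nu)$. As $[E_\nu(\chi_\nu):E_\nu]\to\infty$, this contradicts Proposition \ref{prop:global}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Fix $c,d$ once and for all and put $\bz={}_{c,d}\bz$. Given $f$, choose $c',d'$ as in \eqref{eq:mu}. For $\phi\in\Phi_i$, equations \eqref{eq:cd} and \eqref{eq:mu} give
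$$\mu_i\,\phi(\bz)=(\phi\circ\Xi_{c,d})({}_{c',d'}\bz)\in\mu_iZ(f).$$
So $\phi(\bz)\in Z(f)$ for all $\phi\in\Phi$. Since $\sigma_c$ and $\sigma_d$ have infinite order, $\Xi_{c,d}$ acts on $\Lambda_E\otimes_E\Phi$ with non-zero determinant on each branch. The same equation therefore shows that on each branch some $\phi(\bz)$ is non-zero.

Fix a branch, and represent $\bz$ on it by a cocycle $\kappa:G\to M[[S]]$. With the notation of Lemma \ref{lem:cocycle}, write $\kappa[\bg]=\sum_im_{\bg,i}S^i$. As $M$ is Noetherian over $\Z_p[[K]]$, there is an $r$ such that the $m_{\bg,i}$ with $i\le r$ generate the same submodule as all the $m_{\bg,i}$. This $r$ does not depend on $f$.

On our branch, $Z(f)=h\bH(V_f(k))$ for a distinguished polynomial $h$. We claim that $\deg h\le r$. Choose a stable lattice in $V_f(k)$, with associated norm $|\cdot|$, and let $\Phi^\circ$ be the set of $\phi\in\Phi$ which map $M$ into this lattice. It spans $\Phi$ and is stable under $\Z_p[[K]]$. Let $\beta$ be the maximum of $|\phi(m_{\bg,i})|$ over all $\phi\in\Phi^\circ$, $\bg$ and $i$. By Lemma \ref{lem:cocycle}, $\beta>0$. By the choice of $r$, the maximum is attained with $i\le r$.

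On the other hand, Lemma \ref{lem:cocycle} shows that each series $\sum_i\phi(m_{\bg,i})S^i$ is divisible by $h$. Its coefficients of index less than $\deg h$ therefore have norm less than $\beta$. Hence $\deg h\le r$.
\end{proof}

We turn to Proposition \ref{prop:local}. For admissible $m$ and $a\in\Z_p^\times$ put
$$y_a=\psi^m\bigl((1+X)^{-1}\sigma_az\bigr)\in D_c.$$
In case (II), write $\eta$ as the product of an unramified character, with value $\eta(p)$ on Frobenius, and a character of $\Gamma=\Z_p^\times$. The latter is defined modulo $p^m$ because $m\ge3$. The module $D(\eta)$ has a basis $\epsilon$ with $\varphi\epsilon=\eta(p)\epsilon$ and $\sigma_g\epsilon=\eta(g)\epsilon$. Define $\Theta\in\End_A(D)$ by $\theta(v)=\Theta(v)\otimes\epsilon$. Then $\Theta$ commutes with $\varphi$ and with each $\sigma_g$ up to sign. It preserves $D_c$ by Lemma \ref{lem:oc}, and it is $B_c$-linear.

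Let $\calS_m\subset D_c$ consist of the $y_a$, together with the $\Theta y_a$ in case (II). The next lemma is the Gauss sum computation mentioned in the introduction.

\begin{lemma}\label{lem:functional}
Let $x$ be critical and let $\chi$ have conductor $p^n$, where $n\ge2m$ and $p^{n-m}\ge C_1e_x$. Define $u\in(\Z/p^m)^\times$ by $\chi(1+p^{n-m}s)=\zeta_m^{-us}$ for all $s$, and put $Y_\chi=\chi(1+p^m)^{-1}-1$. For $y\in D_{c,x}$ set
$$\ell_\chi(y)=\sum_{g\in(\Z/p^n)^\times}\chi(g)\,\sigma_g\,b_n\bigl((1+X)\varphi^m(y)\bigr).$$
\begin{enumerate}
\item We have $\ell_\chi\ne0$, and $\ell_\chi(Fy)=F(Y_\chi)\ell_\chi(y)$ for $F\in B_{c,x}$.
\item The map $\ell_\chi$ kills all the $y_{a,x}$ if and only if $\ev_{\chi\chi_0}(z_x)=0$ for all characters $\chi_0$ modulo $p^m$.
\item In case (II), $\ell_\chi\circ\Theta=\kappa_x\,\eta(p)^n\eta(u)\,\ell_\chi$ for some $\kappa_x\in\overline\Q_p$ independent of $\chi$.
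\end{enumerate}
\end{lemma}

\begin{proof}
We have $\iota_n((1+X)^i\varphi^my)=\zeta_n^i\,e^{it/p^n}\iota_{n-m}(y)$. So $b_n((1+X)^i\varphi^my)=\zeta_n^i\beta$ with $\beta\in L_{n-m}\otimes\Fil^0\DdR(V_x)$.

(1) The image of $\iota_{n-m}$ spans $\calL_{n-m}$ over $E$ modulo any power of $t$. So for $i=1$ we can arrange that $\beta$ is a non-zero element of $\Fil^0\DdR(V_x)$. Then $\ell_\chi(y)$ is $\beta$ times a Gauss sum, and is non-zero. Next,
$$\sigma_{1+p^m}\bigl((1+X)\varphi^my\bigr)=(1+X)\varphi^m\bigl((1+Y)y\bigr),$$
so $\ell_\chi(Yy)=Y_\chi\ell_\chi(y)$. The formula for general $F$ follows by continuity.

(2) For $\beta$ as above, $\sigma_{g(1+p^{n-m}s)}(\zeta_n^i\beta)=\zeta_m^{gis}\sigma_g(\zeta_n^i\beta)$. Hence the sum of $\chi(g)\sigma_g(\zeta_n^i\beta)$ over a class of $g$ modulo $p^m$ vanishes unless $gi\equiv u\bmod p^m$. Apply this to the decomposition
$$\sigma_az=\sum_{i=0}^{p^m-1}(1+X)^i\varphi^m\psi^m\bigl((1+X)^{-i}\sigma_az\bigr).$$
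Only the class $g\equiv u$ contributes to $\ell_\chi$, and only the term $i=1$ contributes to the sum over that class. By Lemma \ref{lem:iota},
$$\ell_\chi(y_{a,x})=\sum_{g\equiv u\bmod p^m}\chi(g)\sigma_gb_n(\sigma_az_x)=p^n\chi(a)^{-1}\sum_{g\equiv ua\bmod p^m}\chi(g)\sigma_g(\exp^*z_{x,n}).$$
The assertion follows by Fourier inversion on $(\Z/p^m)^\times$.

(3) We have $\iota_n(\epsilon)=\eta(p)^n\mathfrak g\,\epsilon_{\mathrm{dR}}$. Here $\epsilon_{\mathrm{dR}}$ is a basis of $\DdR(\eta)$, and $\mathfrak g\in L_m^\times$ satisfies $\sigma_g\mathfrak g=\eta(g)\mathfrak g$. On the line $\Fil^0\DdR(V_x)$, the map $\theta$ has the form $\omega\mapsto\kappa_0\,\omega\otimes\epsilon_{\mathrm{dR}}$ with $\kappa_0\in E$. By functoriality of $\iota_n$ we get $\eta(p)^n\mathfrak g\,b_n(\Theta v)=\kappa_0b_n(v)$. Since only $g\equiv u\bmod p^m$ contribute to $\ell_\chi$, the claim holds with $\kappa_x=\eta(p)^m\kappa_0/\mathfrak g$.
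\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Proposition \ref{prop:independent} below, there are an admissible $m$ and $d$ elements of $\calS_m$ whose specializations at $x_0$ are linearly independent over $B_{c,x_0}$. Let $F\in B_c$ be their determinant in the basis of Lemma \ref{lem:mellin}, and let $J\subset R$ be the ideal generated by the coefficients of $F$. Then $x_0(J)\ne0$.

Let $x$ be critical, let $\chi$ be wild of conductor $p^n\ge Ce_x$ with $C$ large, and suppose that $\ev_\chi(z_x)=0$. Let $\chi_0$ be a character modulo $p^m$. If $\chi_0$ is not wild, then $\ev_{\chi\chi_0}(z_x)=0$ because $z$ is fixed by $\Delta$. If $\chi_0$ is wild, then $\chi\chi_0=\chi^s$ with $s\equiv1\bmod p^{n-m}$. The cyclotomic character maps $G_E$ onto a subgroup of $\Z_p^\times$ of index at most $e_x$, which contains $1+p^{n-m}\Z_p$ once $p^{n-m}\ge qe_x$. So $\ev_{\chi\chi_0}(z_x)=0$ by \eqref{eq:conj}.

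By Lemma \ref{lem:functional}, the non-zero map $\ell_\chi$ kills the specialization of $\calS_m$, and therefore $F_x(Y_\chi)=0$. But $\ord_pY_\chi=1/((p-1)p^{n-m-1})$. If $x(J)\ne0$ and $C$ is large enough, this contradicts Lemma \ref{lem:weierstrass}.
\end{proof}

It remains to prove the two auxiliary lemmas used above.

\begin{lemma}\label{lem:weierstrass}
Let $F=\sum a_iY^i\in B_c$ and let $J$ be the ideal generated by the $a_i$. There is an $r\ge1$ such that $F_x(y)\ne0$ whenever $x(J)\ne0$ and $0<\ord_py<1/(2re_x)$.
\end{lemma}

\begin{proof}
The order $\ord_\im a_{-i}$ grows at least linearly in $i$. By the Artin--Rees lemma we can choose $r$ so that $J$ is generated by the $a_i$ with $|i|\le r$, and $a_{-i}\in\im^{\lceil i/r\rceil}J$ for $i>r$. Let $v=e_x\ord_p$. Let $i_0$ be the least index at which $v(x(a_i))$ is minimal, so that $|i_0|\le r$. For $i<i_0$ we have
$$v(x(a_i))-v(x(a_{i_0}))\ge\max(1,-i/r)\ge(i_0-i)/2r.$$
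So for $0<v(y)<1/2r$ the term of index $i_0$ in $F_x(y)$ has strictly smaller valuation than all the others.
\end{proof}

\begin{lemma}\label{lem:cocycle}
For a $1$-cocycle $\kappa$ of $G$ and $\bg=(g_1,\dots,g_4)\in G^4$, put
$$\kappa[\bg]=\sum_{\pi\in S_4}\mathrm{sgn}(\pi)\,\kappa(g_{\pi(1)}g_{\pi(2)}g_{\pi(3)}g_{\pi(4)}).$$
Suppose that $\kappa$ takes values in a representation $\rho$ which is free of rank two over a domain and absolutely irreducible over its fraction field. Then $\kappa[\bg]$ depends only on the class of $\kappa$, and this class is torsion if and only if $\kappa[\bg]=0$ for all $\bg$.
\end{lemma}

\begin{proof}
By the Amitsur--Levitzki theorem, the alternating polynomial $s_4$ of degree four vanishes on $2\times2$ matrices. So $\kappa[\bg]=0$ for coboundaries, and hence for torsion classes. If the class is not torsion, the representation $\left(\begin{smallmatrix}\rho&\kappa\\0&1\end{smallmatrix}\right)$ is non-split over the fraction field. Its image then spans the algebra of all block upper triangular matrices. On this algebra $s_4$ does not vanish, as $s_4(e_{11},e_{12},e_{22},e_{23})=e_{13}$. Since $s_4$ is multilinear, some $\kappa[\bg]$ is non-zero.
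\end{proof}

\section{Excluding a vanishing determinant}\label{sec:excluding}

We still have to show that the determinant $F$ can be chosen non-zero. This is a question about the single point $x_0$. We therefore take $R=\calO_E$, write $V=V_{x_0}$, and omit the subscript $x_0$.

\begin{prop}\label{prop:independent}
Under the hypotheses of Proposition \ref{prop:local}, the set $\calS_m$ spans a $B_c$-module of rank $d$ for all large $m$.
\end{prop}

By Lemma \ref{lem:functional}(2) and the hypothesis on $z$, some $y_a$ is non-zero. This settles case (I). We treat the other two cases in turn.

\subsection{Case (II): induced representations}
The endomorphism $\Theta^2$ commutes with $\varphi$ and $\Gamma$, so it is a scalar, and this scalar is non-zero because $\theta$ is an isomorphism on $V$. Suppose that $\calS_m$ spans a module of rank one. Then $\Theta y_a=\alpha y_a$ for all $a$, with a single $\alpha$ in the fraction field of $B_c$. We have $\alpha^2\in E^\times$, and $E$ is algebraically closed in this field, so $\alpha\in E^\times$. By Lemma \ref{lem:functional}(3),
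$$\bigl(\alpha-\kappa_{x_0}\,\eta(p)^n\eta(u)\bigr)\,\ell_\chi(y_a)=0$$
for all $a$ and all $\chi$ of large conductor.

As $\chi$ ranges over the wild characters, every large $n$ occurs together with every unit $u$. Since $\eta\ne1$, the sign $\eta(p)^n\eta(u)$ takes each value infinitely often. So the first factor is non-zero for infinitely many wild $\chi$. For these, Lemma \ref{lem:functional}(2) gives $\ev_\chi(z)=0$, contrary to hypothesis. \qed

\subsection{Case (III): the remaining irreducible representations}
Recall the projectors
$$\Res_{i+p^l\Z_p}=(1+X)^i\varphi^l\psi^l(1+X)^{-i}$$
on $D$. To an analytic diffeomorphism $\lambda:U\to U'$ between compact open subsets of $\Z_p$, Colmez \cite[\S V.1]{Co} attaches an $\calO_E$-linear map $\lambda_*:\Res_UD\to\Res_{U'}D$, continuous for the weak topology. The construction is compatible with composition and with the projectors. For an affine map $s\mapsto gs+b$ with $g$ a unit, it gives $(1+X)^b\sigma_g$.

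Take $U=1+q\Z_p$, $U'=\Z_p$ and $\lambda=\frac1q\log$. Then $\lambda_*$ is an isomorphism, and $\lambda_*\sigma_g=(1+X)^{\lambda(g)}\lambda_*$ for $g\in U$. Put $v=\lambda_*\Res_Uz$ and $p^l=p^m/q$. The bijection
$$D\to D,\qquad y\mapsto\psi^l\lambda_*\bigl((1+X)\varphi^my\bigr)$$
sends $y_a$ to $\psi^l((1+X)^{\lambda(a)}v)$ for $a\in U$. It turns $Y$ into multiplication by $(1+X)^\varepsilon-1$, where $\varepsilon=\lambda(1+p^m)/p^l$ is a unit. Since $z$ is fixed by $\Delta$, some $y_a$ with $a\in U$ is non-zero, and so $v\ne0$.

Suppose that $\calS_m$ spans a module of rank one. Then the elements $\psi^l((1+X)^{-i}v)$, $i\in\Z_p$, span a line over the field $A[1/p]$. Since
$$v=\sum_{i=0}^{p^l-1}(1+X)^i\varphi^l\psi^l\bigl((1+X)^{-i}v\bigr),$$
the vector $v$ is an $A[1/p]$-multiple of an element of $\varphi^l(D)$.

Let $\mathbf B$ be the completed maximal unramified extension of the field $\Z_p((X))^\wedge[1/p]$. Fix an embedding into $\mathbf B$ of the maximal unramified subfield $E_0$ of $E$. Then $v$ defines a non-zero vector of $(\mathbf B\otimes_{E_0}E)\otimes_EV$ which is fixed by $G_{L_\infty}$. We have just shown that the line it spans is defined over the subfield $\varphi^l(\mathbf B)\otimes_{E_0}E$.

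Now $v$ does not depend on $m$. If the rank were one for infinitely many $m$, this line would be defined over the intersection of these subfields. The intersection is the completed maximal unramified extension $\breve E$ of $E$, because the only elements of $\mathbb F_p((X))^{\mathrm{sep}}$ which are $p^l$-th powers for all $l$ are those of $\overline{\mathbb F}_p$. The subgroup $G_{\Q_p^{\mathrm{ab}}}\subset G_{L_\infty}$ acts trivially on $\breve E$, so it would stabilize a line in $\breve E\otimes_EV$. This contradicts (III). \qed

\section{Applications}

We use the following form of the halo theorem \cite[Theorem 1.2]{DY}. Let $p$ be odd and fix the tame level. There are rational numbers $\alpha_1\le\alpha_2\le\cdots$, tending to infinity and forming a finite union of arithmetic progressions, with the following property. For every weight whose coordinate $w$ in the open unit disc has small enough valuation, the $U_p$-slopes in that weight, counted with multiplicity, are the numbers $\alpha_i\ord_pw$. (The $\alpha_i$ may depend on the component of weight space.) In particular, the multiplicities of the slopes in these weights are bounded.

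\begin{proof}[Proof of Theorem \ref{thm:tower}]
Implied constants depend only on $N$ and $p$. Let $g$ be the newform attached to $f\otimes\eta$, where $\eta$ has conductor dividing $p^m$. For $n>m$ we have $L(f,\chi,s)=L(g,\chi\eta^{-1},s)$, and $\chi\eta^{-1}$ has conductor $p^n$. By Theorem \ref{thm:main}, it suffices for (1) and (2) to bound $e(g)$ for a suitable $\eta$.

Suppose that $a>m/2$. Then the local component of $f$ at $p$ is a principal series whose characters have conductors $p^a$ and $p^{m-a}$ (see \cite{AL}). So we can choose $g$ of level $Np^a$, with nebentype $\epsilon$ of conductor divisible by $p^a$. Such a form has finite slope. If $a\ge a_0$, with $a_0$ large, its weight lies in the range of the halo theorem. The conjugates of $g$ over $\Q_p(\epsilon)$ have the same weight, nebentype and slope, so $[\Q_p(g):\Q_p(\epsilon)]=O(1)$. Hence $e(g)=O(p^a)$, which proves (1). If $a<a_0$, then $e(g)\le\dim S_k(\Gamma_1(Np^{a_0}))=O(k)$.

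Suppose that $a\le m/2$. As $p$ is odd, we can choose $\eta$ of conductor dividing $p^a$ so that the nebentype of $g$ has conductor dividing $Np$. The level of $g$ still divides $Np^m$. Hence
$$e(g)\le\dim S_k(\Gamma_1(Np)\cap\Gamma_0(p^m))=O(kp^m).$$
This completes the proof of (2).

For (3), recall that $J_1(Np^m)$ is isogenous to a product of abelian varieties $A_f$ attached to newforms of weight $2$ and level dividing $Np^m$. Apply (2) to each divisor of $N$. We obtain $c$ such that $L(f,\chi,1)\ne0$ for all these $f$ and all $\chi$ of conductor greater than $p^{m+c}$. By \cite[Corollary 14.3]{Kato}, no such $\chi$ occurs in $A_f(\Q(\mu_{p^\infty}))\otimes\mathbb C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coleman}]
The disc and the family are defined over a finite extension $E$ of $\Q_p$, and every $f_k$ has coefficients in $E$. By Theorem \ref{thm:main}, only finitely many $\chi$ occur in a vanishing value $L(f_k,\chi,j)$. Fix one of them. Only central values can vanish \cite[Proposition 3.1]{PS}, so we may assume that $k_0$ is even and $j=k/2$.

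Restrict the two-variable $p$-adic $L$-function of the family \cite[Theorem 3]{Bel} to the central line twisted by $\chi$. This gives an analytic function on a closed disc containing our weights $k$. Since $k>h+1$, its value at $k$ is $L(f_k,\chi,k/2)$ times a non-zero constant and an Euler factor. The Euler factor is non-zero because $h\ne k/2-1$. Either this function vanishes identically, in which case $\chi\in\Sigma$, or it has finitely many zeros.
\end{proof}

\begin{thebibliography}{LWX17}
\bibitem[AL78]{AL} A. O. L. Atkin and W.-C. W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978).
\bibitem[Bel12]{Bel} J. Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).
\bibitem[Bel23]{Bv} R. Bellovin, \emph{Galois representations over pseudorigid spaces}, J. Th\'eor. Nombres Bordeaux 35 (2023).
\bibitem[Ber02]{Be1} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).
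\bibitem[Ber05]{Be2} L. Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France 133 (2005).
\bibitem[CC98]{CC1} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).
\bibitem[CC99]{CC2} F. Cherbonnier and P. Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. 12 (1999).
\bibitem[Chi02]{Ch} G. Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. 544 (2002).
\bibitem[Col10]{Co} P. Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\Q_p)$}, Ast\'erisque 330 (2010).
\bibitem[CW21]{CW} P. Colmez and S. Wang, \emph{Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson--Kato}, preprint, 2021.
\bibitem[Dee01]{Dee} J. Dee, \emph{$\Phi$-$\Gamma$ modules for families of Galois representations}, J. Algebra 235 (2001).
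\bibitem[DY23]{DY} H. Diao and Z. Yao, \emph{The halo conjecture for $\GL_2$}, arXiv:2302.07987.
\bibitem[Gre94]{Gr} R. Greenberg, \emph{Elliptic curves and $p$-adic deformations}, in Elliptic curves and related topics, CRM Proc. Lecture Notes 4, 1994.
\bibitem[Kat04]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
\bibitem[KLP19]{KLP} C.-H. Kim, J. Lee and G. Ponsinet, \emph{On the Iwasawa invariants of Kato's zeta elements for modular forms}, arXiv:1909.01764.
\bibitem[LWX17]{LWX} R. Liu, D. Wan and L. Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).
\bibitem[Nak23]{Na} K. Nakamura, \emph{Zeta morphisms for rank two universal deformations}, Invent. Math. 234 (2023).
\bibitem[PR00]{PR} B. Perrin-Riou, \emph{Repr\'esentations $p$-adiques et normes universelles. I. Le cas cristallin}, J. Amer. Math. Soc. 13 (2000).
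\bibitem[PS22]{PS} R. Pollack and V. Serban, \emph{Non-vanishing of critical $L$-values in Hida families}, arXiv preprint, 2022.
\bibitem[Roh84]{Ro1} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).
\bibitem[Roh88]{Ro2} D. Rohrlich, \emph{$L$-functions and division towers}, Math. Ann. 281 (1988).
\end{thebibliography}

\end{document}
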